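\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,enumitem,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\operatorname{ALG}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{The Price of Capacity in Online Batching with Maximum Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online batching in which a batch holds at most $g$ requests and
pays a service cost plus the longest wait among its requests. Without
capacity, every monotone subadditive service cost admits a $2$-competitive
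algorithm. With capacity, a constant ratio is known for requests on a line.

We show that the optimal competitive ratio for monotone subadditive costs is
$\Theta(\log g/\log\log g)$. The upper bound is deterministic. The lower bound
holds for randomized algorithms and weighted set-cover costs.

Tree costs allow an exponentially smaller ratio. For capacitated multi-level
aggregation, we give a deterministic polynomial-time algorithm with
competitive ratio $O((\log\log g)^2)$, regardless of the depth and size of the
tree. We also give a constant-factor offline approximation. Finally, we reduce
multi-level aggregation with deadlines to the capacitated problem. A constant
online ratio on all trees would therefore give a depth-independent randomized
ratio for deadlines, which is a long-standing open problem.
\end{abstract}

\section{Introduction}\label{sec:introduction}

An online batching algorithm lets requests wait so that they can share the
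cost of a service. In the \emph{per-batch maximum delay} model, which goes back
to TCP acknowledgment~\cite{dooly}, a batch is charged only for the request
that has waited longest. This model is well understood when batches may be
arbitrarily large. Lu et al.~\cite{lu-mla,lu-covering} prove that the optimal
ratios are $2$ for deterministic algorithms and $e/(e-1)$ for randomized ones
whenever the service cost is monotone and subadditive. This class includes
joint replenishment (JRP), multi-level aggregation (MLA) on rooted trees,
tours from a depot in any metric, and weighted set cover.

Real services have limited room. Lu, Ren, and Liu~\cite{lu-line} limit each
batch to $g$ requests and give a constant-competitive algorithm when all
requests lie on a half-line. They ask what happens beyond the line: whether
JRP admits a constant competitive or approximation ratio, and how the ratio
for MLA depends on capacity and depth. Behind these questions lies a more
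general one. The structure of the service cost is irrelevant to the
uncapacitated ratio. Does it remain irrelevant, up to constants, once capacity
is imposed?

We show that it does not, and we determine the worst-case loss. The cause is
that capacity brings additive waiting back into the objective. A batch whose
oldest request has age $t$ pays $t$ for at most $g$ requests, so every request
effectively accumulates cost at rate at least $1/g$. Large groups of requests
become urgent earlier than small ones. An algorithm can then no longer clear
the whole queue at each service. It must choose a subset, and the difficulty
of that choice depends on the service cost.

\paragraph{Our contributions.}
We prove three sets of results.
\begin{itemize}[leftmargin=*,itemsep=0.4em,topsep=0.4em]
\item For monotone subadditive service costs, the optimal competitive ratio is
$\Theta(\log g/\log\log g)$, both with and without randomization
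(Theorems~\ref{thm:general} and~\ref{thm:lower}). The upper bound does not
depend on the number of request types or on the range of the costs. It
applies, for example, to vehicle routing in an arbitrary metric. Like the
optimal uncapacitated algorithms, it assumes exact optimization over the
pending requests. The lower bound is information-theoretic.

\item For MLA on any rooted tree, a deterministic polynomial-time algorithm is
$O((\log\log g)^2)$-competitive (Theorem~\ref{thm:tree}). Thus no dependence on
depth is needed, and the dependence on capacity is exponentially smaller than
for general costs. The offline problem has a constant-factor approximation on
every tree (Theorem~\ref{thm:offline}). This answers the approximation
question of~\cite{lu-line} for JRP.

\item Capacitated MLA with maximum delay is at least as hard as uncapacitated
MLA with deadlines on trees of the same depth (Theorem~\ref{thm:reduction}).
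The reduction concerns randomized algorithms and loses only a factor $1+\eps$.
\end{itemize}
We do not obtain a constant online ratio on trees, even for JRP. The third
result shows that a constant valid for all trees would also settle the main
open question on MLA with deadlines for randomized algorithms.

\paragraph{Our techniques.}
An offline batch of cost $c$ is relevant only at time scales between $c/g$ and
$gc$. Our bounds describe how often an online algorithm must pay for that
batch across these scales.
\begin{itemize}[leftmargin=*,itemsep=0.5em,topsep=0.4em]
\item \emph{General costs.}
We solve a prize-collecting problem at the end of each block in a
$\lambda$-ary hierarchy of time intervals. There are $O(\log_\lambda g)$
relevant scales, and coarse blocks lose a factor $\lambda$. The analysis shows
that these two losses add instead of multiplying.

\item \emph{The lower bound.}
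Several groups of requests can be served by one cheap set, but each group is
hidden among decoys. Later arrivals identify the groups one at a time. Each
group becomes urgent before the next is identified, so the algorithm buys a
new set for almost every one.

\item \emph{Trees.}
Each request has $O(\log g)$ candidate time blocks. This gives a sparse
covering program, which can be solved online with loss $O(\log\log g)$. We
round it through a binary hierarchy on the \emph{scales}, with the same loss.
The line algorithm of~\cite{lu-line} then combines the resulting groups into
batches.
\end{itemize}

\subsection{Related work}\label{sec:related}

\paragraph{Maximum delay and capacity.}
The closest work is the capacitated line algorithm of Lu, Ren, and
Liu~\cite{lu-line}. We use its extension to arbitrary request sizes as a
subroutine in Section~\ref{sec:tree}. The same authors study a single location
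with arbitrary sizes~\cite{lu-bin}. The uncapacitated results
of~\cite{lu-mla,lu-covering} rest on merging batches whose waiting intervals
overlap, which capacity forbids. Our lower bound uses their joint-charge
covering model, in which an entire cover pays one maximum delay. The growth of
the ratio is therefore due to capacity alone.

\paragraph{Aggregation with deadlines or additive delay.}
Bienkowski et al.~\cite{bienkowski} introduced online MLA. For deadlines on
trees of depth $D$, Buchbinder et al.~\cite{bfnt} obtain ratio $O(D)$ and
McMahan~\cite{mcmahan} obtains $D$. Ahmadian et al.~\cite{ahmadian} obtain $2D$
for general additive delay. Azar and Touitou~\cite{azar-touitou} give a ratio
logarithmic in the size of the network. The known lower bounds on trees are
constants; see~\cite{turoczy}. For general set systems, unbounded lower bounds
are known under deadlines or additive delay~\cite{carrasco,scd}. There the
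adversary may choose the delay function of each request, and a request may be
served with newer requests without increasing their waiting cost.

\paragraph{Covering over time.}
Bosman and Olver~\cite{bosman} and Abbasi et al.~\cite{abbasi} obtain doubly
logarithmic offline approximations for submodular replenishment and facility
location. Our relaxation for trees is a facility-location program on the time
hierarchy, close to the model of Svitkina and Tardos~\cite{svitkina}. Several
tools that we apply to it are standard. The online fractional solution uses
the multiplicative updates of~\cite{aaabn,bn}, with the dependence on row
sparsity from~\cite{gn}. The windows come from the filtering method of Lin and
Vitter~\cite{lin-vitter}. Becchetti et al.~\cite{becchetti} synchronize
requests by choosing the time in a window that is divisible by the largest
power of two; we apply that rule to the logarithm of the block length. Our
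offline rounding follows the top-down approximation for MLA with
deadlines~\cite{becchetti,new-results}. A tradeoff of the form
$\lambda+\log_\lambda n$ also governs online facility location~\cite{fotakis}.

\paragraph{Organization.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:general} gives the
algorithm for subadditive costs, and Section~\ref{sec:lower} gives the matching
lower bound. Section~\ref{sec:tree} treats trees. Section~\ref{sec:reduction}
contains the reduction from deadlines.

\section{Preliminaries}\label{sec:model}

A service cost is a known nonnegative function $f$ on the subsets of a finite
set of \emph{types}. It satisfies $f(\varnothing)=0$ and is monotone and
subadditive. A request $r$ has an arrival time $a_r\ge0$ and a type, which are
revealed at time $a_r$. For a request set $Q$, we write $f(Q)$ for the cost of
its set of types. The \emph{radius} of $r$ is $\rho_r=f(\{r\})$. In MLA, the
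types are the vertices of a rooted tree with edge weights $w_e\ge0$, and $f(Q)$
is the weight of the union of the root paths of $Q$. JRP is the case of depth
two.

The capacity $g\ge2$ is known. Serving a nonempty batch $Q$ of at most $g$
pending requests at time $t$ costs
\[
 f(Q)+\max_{r\in Q}(t-a_r).
\]
Several batches may be served at once, and every request must eventually be
served. An algorithm is $R$-competitive if $\ALG\le R\cdot\OPT$ on every finite
input. For randomized algorithms, we use expected cost and an oblivious
adversary. Requests of radius zero cost nothing when served on arrival, so we
assume that all radii are positive.

An optimal schedule serves each batch $B$ at its last arrival, at cost
\[
 c(B)=f(B)+\max_{r\in B}a_r-\min_{r\in B}a_r.
\]
Since a batch has at most $g$ requests, every schedule with service times
$t_r$ satisfies
\begin{equation}\label{eq:volume}
 \text{service cost}\ge\frac1g\sum_r\rho_r,
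 \qquad
 \text{delay cost}\ge\frac1g\sum_r(t_r-a_r).
\end{equation}
The \emph{size} of a request set is $s(Q)=|Q|/g$.

\begin{lemma}\label{lem:pack}
Suppose that $Q$ is partitioned into groups of at most $g$ requests. The groups
can be merged into at most $1+2s(Q)$ batches without increasing their total
service cost.
\end{lemma}
\begin{proof}
Merge two groups of size at most $1/2$ as long as possible. Subadditivity
controls the cost, and at most one such group remains.
\end{proof}

\section{An \texorpdfstring{$O(\log g/\log\log g)$}{O(log g/log log g)}-competitive
algorithm for subadditive costs}\label{sec:general}

There are two reasons to stop waiting. If the pending requests are cheap, the
delay of a single batch soon exceeds their service cost. If some of them are
numerous, their share of the delay in~\eqref{eq:volume} exceeds the cost of
serving them separately. The algorithm tests both conditions on nested time
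intervals.

\subsection{The algorithm and its guarantee}

Let $F(Q)$ be the minimum total service cost of a partition of $Q$ into groups
of at most $g$ requests. The function $F$ is monotone and subadditive. Fix an
integer $\lambda\ge2$ and put $\Delta_i=\lambda^i$ for $i\in\mathbb Z$. A
\emph{block of level $i$} is an interval $[n\Delta_i,(n+1)\Delta_i)$ with
integer $n\ge0$. Its \emph{children} are the blocks of level $i-1$ inside it.
We write $|K|$ for the length of a block $K$.

Algorithm~\ref{alg:general} processes each block at its right endpoint. Blocks
with a common right endpoint are processed from shorter to longer.

\begin{algorithm}[!ht]
\caption{Processing a block $K$ of level $i$}\label{alg:general}
\begin{algorithmic}[1]
\State $P_K\gets$ the pending requests that arrived during $K$
\If{$F(P_K)\le\Delta_i$}
  \State $Q_K\gets P_K$ \Comment{$K$ is \emph{cheap}}
\Else
  \State $Q_K\gets$ a minimizer of $F(Q)-\Delta_{i+1}s(Q)$ over $Q\subseteq P_K$
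  \Comment{$K$ is \emph{busy}}
\EndIf
\State Apply Lemma~\ref{lem:pack} to a partition attaining $F(Q_K)$ and serve the resulting batches.
\end{algorithmic}
\end{algorithm}

If every request arriving in $K$ has radius greater than $\Delta_{i+1}$, then
$F(Q)>\Delta_{i+1}\max\{1,s(Q)\}$ for all nonempty $Q\subseteq P_K$. Such a
block serves nothing. The rule is therefore well defined even though there is
no lowest level.

\begin{theorem}\label{thm:general}
Let $L=1+\lfloor\log_\lambda g\rfloor$. For every monotone subadditive service
cost, Algorithm~\ref{alg:general} is $(16L+11\lambda+4)$-competitive. For
$\lambda=1+\lceil\sqrt{\log_2g}\,\rceil$, this ratio is $O(\log g/\log\log g)$.
\end{theorem}

\begin{lemma}\label{lem:exchange}
A busy block $K$ of level $i$ satisfies
\begin{align}
 \Delta_{i+1}s(S)&\le F(S)
   &&\text{for all }S\subseteq P_K\setminus Q_K,\label{eq:left}\\
 F(Q_K)&\le F(S)+\Delta_{i+1}s(Q_K\setminus S)
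   &&\text{for all }S\subseteq Q_K.\label{eq:served}
\end{align}
For every block $K$ and every $r\in P_K$, we have $|K|\le g\rho_r$. In
particular, every request is served.
\end{lemma}
\begin{proof}
For~\eqref{eq:left}, compare the minimizer $Q_K$ with $Q_K\cup S$ and use
subadditivity. For~\eqref{eq:served}, compare it with $S$. If $r\in P_K$, then a
child of $K$ left $r$ pending, so that child is busy. Apply~\eqref{eq:left} to
the child with $S=\{r\}$.
\end{proof}

\subsection{Why the two losses add}

Fix an optimal partition into batches. The \emph{level} $j(B)$ of an offline
batch $B$ is defined by
\[
 \Delta_{j(B)-1}<c(B)\le\Delta_{j(B)}.
\]
A batch \emph{meets} a block if one of its requests arrives there. At each
level $i\ge j(B)$, the batch $B$ meets at most two blocks.

For a block $K$ of level $i$, let $O_K\subseteq P_K$ consist of the requests
whose offline batches have level at most $i$. Let $A_K$ be the sum of $f(B)$
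over the offline batches represented in $O_K$. These batches partition $O_K$,
so $F(O_K)\le A_K$. If $B$ contributes to $A_K$, then $i\ge j(B)$, and
Lemma~\ref{lem:exchange} gives $\Delta_i\le g\,c(B)\le g\Delta_{j(B)}$. This
leaves at most $L$ levels and two blocks per level. Hence
\begin{equation}\label{eq:A}
 \sum_KA_K\le2L\cdot\OPT.
\end{equation}
We now bound three sums. The factor $\lambda$ arises in each of them, but it
never multiplies the whole sum in~\eqref{eq:A}.

\begin{lemma}\label{lem:two-sums}
Both $\sum_{K\text{ busy}}F(Q_K)$ and $\sum_K|K|\,s(Q_K)$ are at most
$(2L+\lambda)\OPT$.
\end{lemma}
\begin{proof}
For a busy block of level $i$, apply~\eqref{eq:served} with $S=Q_K\cap O_K$:
\[
 F(Q_K)\le A_K+\Delta_{i+1}s(Q_K\setminus O_K).
\]
A request of $Q_K\setminus O_K$ with offline batch $B$ has $i+1\le j(B)$. It
contributes at most $\lambda c(B)/g$ to the last term. Each request is served
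once and $|B|\le g$, so these contributions total at most $\lambda\OPT$.
Together with~\eqref{eq:A}, this proves the first bound.

In the second sum, a request of $B$ served at a level $i\le j(B)$ again
contributes at most $\lambda c(B)/g$. A request served at a level $i>j(B)$
belongs to $O_{K'}\setminus Q_{K'}$ for a busy block $K'$ of level $i-1$.
By~\eqref{eq:left}, the requests in this set contribute at most
\[
 \Delta_i\,s(O_{K'}\setminus Q_{K'})\le F(O_{K'})\le A_{K'}.
\]
Summing over $K'$ and using~\eqref{eq:A} proves the second bound.
\end{proof}

\begin{lemma}\label{lem:lengths}
The total length of the blocks with $Q_K\ne\varnothing$ is at most
$(5L+4\lambda+2)\OPT$.
\end{lemma}
\begin{proof}
We put each such block $K$, of level $i$, into the first applicable case below.

\emph{Case 1: some batch $B$ with $j(B)>i$ meets $K$.}
Charge $\Delta_i$ to $B$. Here $\Delta_i<c(B)$, and $B$ meets at most
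$\min\{g,c(B)/\Delta_i+2\}$ blocks of level $i$. Its charge at this level is at
most $\min\{g\Delta_i,3c(B)\}$. At most $L$ levels satisfy
$c(B)/g<\Delta_i<c(B)$. The lower levels contribute a geometric sum of at most
$2c(B)$. This case costs at most $(3L+2)\OPT$.

\emph{Case 2: some batch $B$ with $j(B)=i$ meets $K$.}
Each batch meets at most two such blocks, and their length is less than
$\lambda c(B)$. This case costs at most $2\lambda\OPT$.

\emph{Case 3: $K$ is busy.}
All batches meeting $K$ now have level below $i$. Thus $P_K=O_K$ and
$\Delta_i<F(P_K)\le A_K$. By~\eqref{eq:A}, this case costs at most
$2L\cdot\OPT$.

\emph{Case 4: $K$ is cheap.}
Since $P_K\ne\varnothing$, we can choose a busy child $K'$ of $K$. We have
$P_{K'}=O_{K'}$, and therefore
\[
 \Delta_i=\lambda\Delta_{i-1}<\lambda F(P_{K'})\le\lambda A_{K'}.
\]
Charge $\lambda f(B)$ to each batch $B$ represented in $P_{K'}$. We claim that
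each batch receives at most two such charges.

The blocks of level $j(B)$ split $B$ into at most two parts. A part represented
in $P_{K'}$ arrives entirely within $K'$, and the cheap block $K$ leaves none of
it pending. Suppose that a longer cheap block also charged this part. Its
chosen busy child would contain $K$, and would differ from $K$ because $K$ is
cheap. That child is processed after $K$, when the part is no longer pending.
This contradiction proves the claim, so this case costs at most $2\lambda\OPT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Every request served by $K$ waits at most $|K|$. By Lemma~\ref{lem:pack}, a
block with $Q_K\ne\varnothing$ costs at most $F(Q_K)+|K|(1+2s(Q_K))$. A cheap
block has $F(Q_K)\le|K|$. Lemmas~\ref{lem:two-sums} and~\ref{lem:lengths} give
\[
 \ALG\le\bigl[3(2L+\lambda)+2(5L+4\lambda+2)\bigr]\OPT
 =(16L+11\lambda+4)\OPT.\qedhere
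\]
\end{proof}

\section{A matching lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $k\ge2$ be an integer with $(4k^3)^k\le g$. There is a weighted set-cover
cost for which every randomized online algorithm with capacity $g$ has
competitive ratio at least $(k-1)/12$. Hence the ratio for monotone subadditive
costs is $\Omega(\log g/\log\log g)$.
\end{theorem}

At each arrival time, we release $k$ groups of requests for each of $k$ time
scales. One group per scale is special, and a single cheap set covers all the
special groups. The other groups are decoys, which the offline schedule serves
in long-lasting batches. We must prevent the algorithm from using similar
long-lasting batches for the special groups. We do so by recording earlier
choices in the types of later requests. A set that covers one special group as
if it were a decoy is then useless in all later periods.

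\subsection{The instance}

Write $[k]=\{1,\ldots,k\}$. For $\ell\in[k]$, put
\[
 p_\ell=(4k^3)^{\ell-1},\qquad
 m_\ell=\left\lfloor\frac{g}{k^2p_\ell}\right\rfloor\ge\frac{g}{2k^2p_\ell}.
\]
The inequality holds because $g\ge k^2p_k$. There are $n=kp_k$ \emph{slots},
numbered from zero, and slot $j$ occurs at time $j/k$. For each $\ell$, divide
the slots into consecutive \emph{$\ell$-periods} of $p_\ell$ slots. Group these
periods into consecutive \emph{$\ell$-epochs} of $k$ periods. The $\ell$-period
containing $j$ ends at time
\[
 e_\ell(j)=\frac{p_\ell}{k}\bigl(\lfloor j/p_\ell\rfloor+1\bigr).
\]
Thus $e_1(j)\le\cdots\le e_k(j)$. Let $J_\ell(j)$ be the set of slots in the
earlier $\ell$-periods of the $\ell$-epoch containing $j$.

\paragraph{The service cost.}
A type is a tuple $(j,\ell,i,h)$, where $j$ is a slot, $\ell,i\in[k]$, and
$h$ is a function from $J_\ell(j)$ to $[k]$. There are two kinds of sets.
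\begin{itemize}[leftmargin=*,itemsep=0.3em]
\item For each slot $j$ and each vector $(i_1,\ldots,i_k)\in[k]^k$, a
\emph{slot set} of cost one contains all types $(j,\ell,i_\ell,h)$.
\item For each $\ell$-epoch $I$ and each function $\tau:I\to[k]$, an
\emph{epoch set} of cost $p_\ell$ contains the types $(j,\ell,i,h)$ with
$j\in I$, $i\ne\tau(j)$, and $h=\tau|_{J_\ell(j)}$.
\end{itemize}
Let $f(Q)$ be the minimum cost of a family of sets covering the types in $Q$.
This function is monotone and subadditive, and it is fixed before the input is
chosen.

\paragraph{The requests.}
Choose independent uniform labels $\sigma_\ell(j)\in[k]$. In slot $j$, for all
$\ell,i\in[k]$, release $m_\ell$ requests of type
\[
 \bigl(j,\ell,i,\sigma_\ell|_{J_\ell(j)}\bigr).
\]
The requests with $i=\sigma_\ell(j)$ form the \emph{special group} $(j,\ell)$.
The input released strictly before time $e_\ell(j)$ does not depend on
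$\sigma_\ell(j)$.

\subsection{Comparing the offline and online costs}

\begin{lemma}\label{lem:lower-offline}
Every choice of labels has $\OPT\le3n$.
\end{lemma}
\begin{proof}
The special groups of one slot contain $\sum_\ell m_\ell\le g$ requests. Serve
them on arrival with one slot set, for total cost $n$.

The remaining requests with index $\ell$ in one $\ell$-epoch number at most
$k^2p_\ell m_\ell\le g$. The epoch set whose function agrees with $\sigma_\ell$
covers them. Serving them at their last arrival costs at most $p_\ell$ for
service and $p_\ell$ for delay. There are $n/(kp_\ell)$ such epochs for each of
the $k$ values of $\ell$. These batches cost at most $2n$ in total.
\end{proof}

\begin{lemma}\label{lem:lower-online}
Every deterministic online algorithm has $\E[\ALG]\ge n(k-1)/4$.
\end{lemma}
\begin{proof}
Choose a minimum-cost cover of each online batch by a fixed rule, and say that
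its sets are \emph{bought} when the batch is served. Let $N_j$ be the number of
slot sets bought for slot $j$. Let $C$ be the total cost of the bought epoch
sets and $D$ the delay cost. Then $\ALG=\sum_jN_j+C+D$.

Call a special group $(j,\ell)$ \emph{urgent} if $\ell<k$ and $j$ lies in the
first half of its $(\ell+1)$-period. There are $n(k-1)/2$ urgent groups. Each
satisfies at least one of the following four conditions.

\emph{None of its requests is served before $e_{\ell+1}(j)$.}
Each of its requests then waits at least $p_{\ell+1}/(2k)=2k^2p_\ell$. The group
contributes at least $2k^2p_\ell m_\ell/g\ge1$ to the delay bound
in~\eqref{eq:volume}. There are at most $D$ such groups.

\emph{Its type belongs to a bought epoch set.}
If the set with function $\tau$ contains the type of the special group
$(j,\ell)$, then $\tau$ agrees with $\sigma_\ell$ on $J_\ell(j)$ and disagrees
with it at $j$. Thus $j$ lies in the first period in which the two functions
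differ. The set covers at most $p_\ell$ special groups, which equals its cost.
There are at most $C$ such groups.

\emph{Its type belongs to a slot set bought during $[e_\ell(j),e_{\ell+1}(j))$.}
For a fixed slot $j$, these time intervals are disjoint. Each purchase accounts
for at most one group, so there are at most $\sum_jN_j$ such groups.

\emph{Its type belongs to a slot set bought before $e_\ell(j)$.}
The list of these purchases is independent of $\sigma_\ell(j)$. Each set for
slot $j$ in the list has $i_\ell=\sigma_\ell(j)$ with probability $1/k$. This
condition therefore has probability at most $\E[N_j]/k$. The expected number of
such groups is at most $\sum_j\E[N_j]$.

Adding the four bounds gives
\[
 \frac{n(k-1)}2\le\E\Bigl[D+C+2\sum_jN_j\Bigr]\le2\,\E[\ALG].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Average Lemma~\ref{lem:lower-online} over the random choices of the algorithm.
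Some fixed choice of labels then gives expected cost at least $n(k-1)/4$. By
Lemma~\ref{lem:lower-offline}, the ratio on this input is at least $(k-1)/12$.
The largest $k$ with $(4k^3)^k\le g$ is $\Theta(\log g/\log\log g)$.
\end{proof}

\section{An \texorpdfstring{$O((\log\log g)^2)$}{O((log log g)2)}-competitive
algorithm for trees}\label{sec:tree}

In the preceding instance, a request can be covered in many ways, and the
algorithm cannot tell which one will be shared. On a tree, a request needs a
fixed set of edges. Only the time scale at which it uses those edges remains to
be chosen.

\begin{theorem}\label{thm:tree}
Capacitated MLA with maximum delay has a deterministic polynomial-time online
algorithm with competitive ratio $O((\log\log g)^2)$. The hidden constant does
not depend on the tree.
\end{theorem}

\begin{theorem}\label{thm:offline}
Offline capacitated MLA with maximum delay has a polynomial-time
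$313$-approximation.
\end{theorem}

Running times refer to rational input. Both algorithms solve a fractional
relaxation, assign each request to a time block, and convert the assignment
into batches.

\subsection{A sparse relaxation}

In this section, blocks are binary: a block of level $i$ has length $2^i$. Put
$T=1+\lceil\log_2g\rceil$. The \emph{candidates} of a request $r$ are the $T$
blocks that contain $a_r$ and have levels
\[
 \lceil\log_2\rho_r\rceil,\ \ldots,\ \lceil\log_2\rho_r\rceil+T-1.
\]
We use three kinds of nonnegative variables. The variable $x_{e,K}$ has price
$w_e$ and buys edge $e$ in block $K$. The variable $u_K$ has price $|K|$ and pays
the delay of one batch. The variable $z_{r,K}$ has price $|K|/g$ and pays the
share of delay belonging to $r$. Let $X$, $U$, and $Z$ be the total costs of
these three kinds.

For a candidate $K$ of $r$, the \emph{bundle} of $(r,K)$ consists of $u_K$,
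$z_{r,K}$, and the variables $x_{e,K}$ for the edges on the root path of $r$.
Let $y_{r,K}$ be the smallest value in this bundle. A solution is feasible if
\begin{equation}\label{eq:cover}
 \sum_{K\text{ candidate of }r}y_{r,K}\ge1\qquad\text{for every request }r.
\end{equation}
Minimizing $X+U+Z$ is a linear program of polynomial size, since $y_{r,K}$ can
be treated as a variable bounded by every member of its bundle.

\begin{lemma}\label{lem:relaxation}
There is a feasible zero-one solution with $X+U+Z\le13\,\OPT$.
\end{lemma}
\begin{proof}
Consider an offline batch $B$ of cost $c$. It meets at most two blocks of level
$\lceil\log_2c\rceil$, each shorter than $2c$. If $r\in B$ has $\rho_r\ge c/g$,
the one containing $a_r$ is a candidate of $r$, because $\rho_r\le c\le g\rho_r$.
Set the corresponding bundles to one. This costs at most
$2(f(B)+2c)+2c\le8c$. For each other request of $B$, set the bundle of its
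lowest candidate to one. This costs at most $5\rho_r<5c/g$ per request, and
hence at most $5c$ in total.
\end{proof}

\begin{lemma}\label{lem:fractional}
A deterministic polynomial-time online procedure maintains a feasible solution
whose variables never decrease and whose cost is at most $26(1+\ln T)\OPT$.
\end{lemma}
\begin{proof}
A variable of price $p$ has value $n/T$ for an integer counter $n$, initially
zero. It also has a timer, initially $p$. When $r$ arrives, repeat the following
round while~\eqref{eq:cover} fails for $r$. Select a smallest variable in each
of the $T$ bundles of $r$. Decrease all selected timers by their minimum, which
we call the \emph{duration} of the round. For each selected timer that is now
zero, increment its counter $n$ and reset the timer to $p/(n+1)$, using the new
value of $n$.

The selected counters sum to less than $T$, so no counter ever exceeds $T$.
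Every round increments a counter, which gives the polynomial running time.

An increment from $n$ to $n+1$ costs $p/T$ and takes selected duration
$p/(n+1)$. We can therefore pay for all increments by charging each selected
variable at rate $(n+1)/T$. In any round these rates sum to less than two.

The solution of Lemma~\ref{lem:relaxation} sets an entire bundle of $r$ to one.
Every round thus selects a variable that equals one in that solution. A
variable of price $p$ is selected for total duration at most
$\sum_{n=0}^{T-1}p/(n+1)\le p(1+\ln T)$. The duration of all rounds is
consequently at most $13(1+\ln T)\OPT$.
\end{proof}

\subsection{Rounding along the time scales}

For each request $r$, record the values $y_{r,K}$ immediately after its arrival
has been processed. Offline, use an optimal fractional solution instead. Add
these values in increasing order of level. Let
$\alpha_r\le\beta_r\le\gamma_r$ be the first levels at which the sum reaches
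$1/4$, $1/2$, and $3/4$. Each of the four level ranges
\begin{equation}\label{eq:ranges}
 (-\infty,\alpha_r],\qquad[\alpha_r,\beta_r],\qquad
 [\beta_r,\gamma_r],\qquad[\gamma_r,\infty)
\end{equation}
then carries recorded mass at least $1/4$. The final value of every variable
in the bundle of $(r,K)$ is at least the recorded value $y_{r,K}$. From now on,
$x$, $u$, and $z$ denote final values.

The \emph{window} $W_r$ consists of the candidates of $r$ with levels in
$[\alpha_r,\beta_r]$. We will assign $r$ to a block in its window. The first two
ranges in~\eqref{eq:ranges} will pay for edges, and the last two will pay for
delay. A request is \emph{below} $e$ if its root path contains $e$.

\begin{lemma}\label{lem:private}
Fix an edge $e$ and a finite set $\cK$ of blocks. Suppose that every $K\in\cK$
has a request $r$ below $e$ with $W_r\cap\cK=\{K\}$. Then
$|\cK|\le24\sum_Kx_{e,K}$.
\end{lemma}
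\begin{proof}
Write $m=\sum_Kx_{e,K}$. The difficulty is that windows from different parts of
the time axis may overlap in their longest blocks. We first bound the number of
places where this can happen.

Call a block $K$ \emph{heavy} if $\sum_{K'\subseteq K}x_{e,K'}\ge1/4$. The
parent of a heavy block is heavy. By the first range in~\eqref{eq:ranges}, the
window of any request below $e$ consists of heavy blocks. Only finitely many
variables are positive, so each heavy block contains a minimal heavy block.
The minimal ones are disjoint, and there are at most $4m$ of them. There are
also at most $4m$ blocks with two heavy children. Start a \emph{chain} at each
block of either kind, and continue it upward through blocks that have exactly
one heavy child. This partitions the heavy blocks into at most $8m$ chains.

Let $K_1\subset\cdots\subset K_q$ be the members of $\cK$ on one chain, and let
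$m'$ be the sum of $x_{e,K}$ along that chain. For $1<j<q$, the window associated
with $K_j$ is a path of heavy blocks that avoids $K_{j-1}$ and $K_{j+1}$. It
therefore lies on the chain, strictly between those two blocks. Each block
belongs to at most two of these windows. By the second range
in~\eqref{eq:ranges}, each window has mass at least $1/4$. Thus
$(q-2)/4\le2m'$, or $q\le2+8m'$. Summing over the chains gives
$|\cK|\le16m+8m$.
\end{proof}

For an assignment of requests to blocks, let $Q_K$ be the set assigned to $K$.

\begin{lemma}\label{lem:rounding}
Let $H=\lceil\log_2T\rceil$. Each request can be assigned on arrival to a block
in its window so that
\[
 \sum_Kf(Q_K)\le24(H+1)X.
\]
Offline, an assignment to blocks in the windows with $\sum_Kf(Q_K)\le24X$ can be
found in polynomial time.
\end{lemma}
\begin{proof}
The \emph{rank} of a block of level $i$ is the largest $h\in\{0,\ldots,H\}$ such
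that $2^h$ divides $i$. A window has a unique block of largest rank. Indeed, it
has at most $2^H$ consecutive levels, so it cannot contain two blocks of rank
$H$. Between two levels of the same rank $h<H$, there is a level of larger rank.

Online, assign each request to the block of largest rank in its window. Fix an
edge $e$ and a rank $h$. The blocks of rank $h$ that receive a request below $e$
satisfy the hypothesis of Lemma~\ref{lem:private}. Multiplying its bound by
$w_e$ and summing over edges and ranks proves the first claim.

Offline, process the edges from the root downward. Let $\cK_e$ be an
inclusion-minimal subset of the set chosen for the parent edge that meets the
window of every request below $e$. For edges at the root, start from the set of
all candidates. Such a subset exists, and minimality gives the hypothesis of
Lemma~\ref{lem:private}. Assign $r$ to a block of $W_r\cap\cK_e$, where $e$ is the
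last edge of its root path. This block belongs to $\cK_{e'}$ for every edge $e'$
on that path. Hence $\sum_Kf(Q_K)\le\sum_ew_e|\cK_e|\le24X$.
\end{proof}

\subsection{From blocks to batches}

At the end of block $K$, we split $Q_K$ into \emph{pieces} of at most $g$
requests by tour partitioning~\cite{haimovich}, in the form used
in~\cite{lu-line}. List the requests in depth-first order and cut the list at
all positions with a given residue modulo $g$. The $n_e$ requests below an edge
$e$ are consecutive. If $n_e>0$, they occupy $1+(n_e-1)/g$ pieces on average
over the residues. The best residue therefore gives service cost at most
$f(Q_K)+\sum_{r\in Q_K}\rho_r/g$. No cut is needed when $|Q_K|\le g$, so this
step takes polynomial time. By~\eqref{eq:volume}, all pieces together have
service cost at most
\begin{equation}\label{eq:pieces}
 \sum_Kf(Q_K)+\OPT.
\end{equation}

Serving the pieces immediately could pay for the same waiting time at many
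scales. We avoid this with the following result.

\begin{theorem}[Lu, Ren, and Liu~\cite{lu-line}]\label{thm:line}
Suppose that items arrive online, each with a nonnegative radius and an
indivisible size in $[0,1]$. A batch must have total size at most one, and it
costs its largest radius plus its longest wait. There is a deterministic online
algorithm with competitive ratio $36+12\sqrt3<57$.
\end{theorem}

That algorithm uses only Next Fit packing and arithmetic load tests, so it runs
in polynomial time. We give it one item for every piece. A piece $P$ of $Q_K$
arrives at the right endpoint of $K$, with radius $|K|$ and size $s(P)$. We call
these items the \emph{line instance}.

Any schedule for the line instance gives a feasible MLA schedule, by serving the
union of the pieces in each batch. A request has waited at most $|K|$ when its
piece is created. The delay of the MLA batch is therefore at most the full cost
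of the line batch. By subadditivity, the MLA schedule costs at
most~\eqref{eq:pieces} plus the cost of the line schedule.

\begin{lemma}\label{lem:line-opt}
If every request is assigned to a block in its window, the line instance has a
schedule of cost at most $8U+16Z$. It can be found offline in polynomial time.
\end{lemma}
\begin{proof}
For each block with $Q_K\ne\varnothing$, let $V_K$ be the path of blocks from $K$
up to its ancestor of level $\min_{r\in Q_K}\gamma_r$. If $r$ attains this
minimum, then $V_K$ contains the candidates of $r$ at levels
$\beta_r,\ldots,\gamma_r$. The third range in~\eqref{eq:ranges} gives
$\sum_{K'\in V_K}u_{K'}\ge1/4$.

Process these blocks from longer to shorter. If $V_K$ contains an opened block,
send the pieces of $K$ to one such block. Otherwise, open $K$ and keep its
pieces there.

For a fixed $K'$, the opened blocks $K$ with $K'\in V_K$ are disjoint. If one of
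them contained another, the longer one would already be open and would lie on
the path of the shorter one. Their total length is thus at most $|K'|$, and
\[
 \sum_{K\text{ opened}}|K|
 \le4\sum_{K\text{ opened}}\ \sum_{K'\in V_K}u_{K'}|K|
 \le4\sum_{K'}u_{K'}|K'|=4U.
\]

At the end of each opened block $K$, merge its pieces as in
Lemma~\ref{lem:pack}. If their total size is $s_K$, we obtain at most $1+2s_K$
line batches, each of cost at most $2|K|$. A request $r$ is sent to a block of
length at most $2^{\gamma_r}$. By the fourth range in~\eqref{eq:ranges},
\[
 \sum_{K\text{ opened}}|K|\,s_K\le\sum_r\frac{2^{\gamma_r}}g\le4Z.
\]
The schedule costs at most $2\cdot4U+4\cdot4Z$.
\end{proof}

\subsection{Completing the two bounds}

Algorithm~\ref{alg:tree} collects the online steps.

\begin{algorithm}[!ht]
\caption{Capacitated aggregation on a tree}\label{alg:tree}
\begin{algorithmic}[1]
\Statex \textbf{When request $r$ arrives:}
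\State Raise variables as in Lemma~\ref{lem:fractional} until~\eqref{eq:cover} holds for $r$.
\State Assign $r$ to the block of largest rank in $W_r$.
\Statex \textbf{When a block $K$ with $Q_K\ne\varnothing$ ends:}
\State Split $Q_K$ into pieces and pass them, with radius $|K|$, to the algorithm of Theorem~\ref{thm:line}.
\Statex \textbf{When that algorithm serves a batch of pieces:}
\State Serve their union as one batch.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The bound~\eqref{eq:pieces}, Theorem~\ref{thm:line}, and
Lemmas~\ref{lem:rounding} and~\ref{lem:line-opt} give
\[
 \ALG\le24(H+1)X+\OPT+57(8U+16Z).
\]
By Lemma~\ref{lem:fractional}, $X+U+Z\le26(1+\ln T)\OPT$. Both $H+1$ and
$1+\ln T$ are $O(\log\log g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
Solve the relaxation exactly, use the offline assignment of
Lemma~\ref{lem:rounding}, and serve the pieces by the schedule of
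Lemma~\ref{lem:line-opt}. By Lemma~\ref{lem:relaxation}, the cost is at most
\[
 24X+\OPT+8U+16Z\le(24\cdot13+1)\OPT=313\,\OPT.\qedhere
\]
\end{proof}

\section{Capacity can simulate deadlines}\label{sec:reduction}

In MLA with deadlines, a request $(v,a,d)$ must be served during $[a,d]$ by a
rooted subtree containing $v$. There is no capacity and no delay cost. We say
that an input has \emph{horizon} $\tau$ if all its release times and deadlines
belong to $\{1,\ldots,\tau\}$.

\begin{theorem}\label{thm:reduction}
Fix a rooted tree $\cT$ with positive edge weights, a horizon $\tau$, and
$\eps>0$. There are a capacity $g$ and a tree $\cT'$ of the same depth with the
following property. Every randomized $R$-competitive algorithm for maximum delay
on $\cT'$ with capacity $g$ yields a randomized $(1+\eps)R$-competitive algorithm
for deadline inputs of horizon $\tau$ on $\cT$.
\end{theorem}

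The construction encodes a deadline by the number of duplicates of a request.
Many parallel copies of the tree keep the batches well filled, so that their
delay is governed by~\eqref{eq:volume}.

\begin{proof}
Scale the weights so that each is at least one, and let $w(\cT)$ be their sum.
Discard requests at the root and repeated triples $(v,a,d)$. At most
$N=|V(\cT)|\tau^2$ requests remain. We may assume that the input is nonempty, so
its optimum satisfies $\OPT\ge1$. Choose integers
\[
 M\ge\max\{N,\ w(\cT)+1,\ 4N/\eps\},\qquad
 n\ge2\tau M^{2\tau}/\eps,\qquad g=M^{2\tau+1}.
\]
The tree $\cT'$ consists of $n$ copies of $\cT$ with their roots identified. Step
$j$ of the deadline input corresponds to time $t_j=M^{2j}$. For each request
$(v,a,d)$, release $g/M^{2d+1}$ \emph{duplicates} at time $t_a$ at each copy of
$v$. Let $\OPT'$ be the optimum of this capacitated input, and let $\ALG'$ be the
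cost of the given algorithm on it.

We first bound $\OPT'$. Take an optimal deadline schedule that serves only at
integer steps, and perform its service of step $j$ at time $t_j$ in every copy.
One such service has at most $Ng/M^3\le g$ duplicates. At each step, merge the
$n$ services by Lemma~\ref{lem:pack}. The total service cost is at most $n\OPT$.
If the duplicates served at step $j$ have total size $s_j$, their delay cost is
at most $t_j(1+2s_j)$. Each request is served at a step $j\le d$, so its
duplicates in one copy contribute at most $t_d/M^{2d+1}=1/M$ to $\sum_jt_js_j$.
Hence
\[
 \OPT'\le n\OPT+\tau M^{2\tau}+\frac{2nN}M\le(1+\eps)\,n\OPT.
\]

The deadline algorithm chooses one copy uniformly at random. At step $j$, it
releases the new duplicates and simulates the capacitated algorithm during
$[t_j,t_{j+1})$. This requires no information about later steps. It serves each
pending request that has a duplicate in the chosen copy served during this
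interval. It also serves any remaining request whose deadline is $j$.

The services of the first kind cost no more than the edges that the simulation
buys in the chosen copy. A request $(v,a,d)$ of the second kind adds at most
$w(\cT)$. None of its duplicates in the chosen copy is served before $t_{d+1}$.
They therefore contribute at least
\[
 \frac{t_{d+1}-t_d}{M^{2d+1}}=M-\frac1M\ge w(\cT)
\]
to the delay bound in~\eqref{eq:volume}. Averaging over the chosen copy bounds
the expected cost by
\[
 \frac{\E[\ALG']}n\le\frac{R\cdot\OPT'}n\le(1+\eps)R\cdot\OPT.\qedhere
\]
\end{proof}

In particular, a constant ratio for all trees and capacities would give a
randomized ratio for MLA with deadlines that depends on neither the tree nor the
horizon.

\section{Conclusion and future directions}\label{sec:conclusion}

Capacity raises the optimal ratio for subadditive batching with maximum delay
from a constant to $\Theta(\log g/\log\log g)$. It also separates service costs
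that have identical uncapacitated ratios: set cover attains this bound, while
trees admit $O((\log\log g)^2)$.

The exact ratio on trees remains open. By Theorem~\ref{thm:reduction}, a constant
for unbounded depth requires progress on MLA with deadlines. This obstacle does
not apply to JRP or to other trees of bounded depth.

Routing costs and submodular costs lie between our two cases. Do they admit a
ratio polynomial in $\log\log g$, or can the lower bound be realized within these
classes? It would also be useful to implement Algorithm~\ref{alg:general} with
approximate batch optimization while keeping its dependence on capacity.

\end{document}
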